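\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath}

\newcommand{\lO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\al}{\mathsf{al}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\ms}{\mathsf{ms}}
\newcommand{\step}{\mathsf{step}}

\begin{document}

\title{Shuffle Games and Tight Model Sizes\\ for the Weakly Aconjunctive $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We find the exact cost of determinizing limit-deterministic parity automata. For $n$ states and priorities $1,\dots,2d+1$, we construct a deterministic parity automaton with $\sum_{m=1}^n\binom nm (md)!/(d!)^m$ states, and we show that in the worst case not one of them can be saved. For weakly aconjunctive $\mu$-calculus formulas of size $n$ and alternation depth $k$, the construction gives satisfiability games and models of size $2^{\lO(n)}n^{n\lfloor k/2\rfloor}$, improving on the bound $\lO((nk)!)$ of Hausmann, Schr\"oder and Deifel. We also prove a matching lower bound: for $2\le k=o(n)$, the worst-case size of a smallest model is $n^{(1+o(1))n\lfloor k/2\rfloor}$. The same formulas show that the classical bound $2^{\lO(nk\log n)}$ on model size in the full $\mu$-calculus is tight. In particular, formulas of size $n$ can require models with $2^{\Omega(n^2\log n)}$ states.
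\end{abstract}

\section{Introduction}

Satisfiability in the modal $\mu$-calculus~\cite{Kozen83} is usually decided by a game in which one player builds a model while the other searches it for a least fixpoint that is unfolded forever. Such unfoldings are detected by a nondeterministic \emph{tracking automaton}, and determinizing this automaton turns the game into a parity game. The cost of determinization thus governs both the size of the game and the size of the models that can be read off from winning strategies.

For the \emph{weakly aconjunctive} fragment~\cite{Kozen83,Walukiewicz00}, Hausmann, Schr\"oder and Deifel~\cite{HSD18} observed that the tracking automaton is \emph{limit-deterministic}. They determinize limit-deterministic parity automata with $n$ states and $k$ priorities into parity automata with $\lO((nk)!)$ states, and obtain games and models of size $\lO((nk)!)$ for formulas of size $n$ and alternation depth $k$. The states of their automata contain partial permutations of pairs, each made of a state and an even priority, ordered by age.

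Our starting point is that most of these orders are unnecessary. A run that has stayed below some priority for a while has stayed below all higher priorities for at least as long, and this remains true when runs merge. The pairs belonging to one state can therefore be kept in a fixed order, and only the way in which these $n$ chains are \emph{shuffled} has to be stored. For priorities $1,\dots,2d+1$ this leads to a deterministic parity automaton with $N(n,d)$ states, where
\[
 N(n,d)=\sum_{m=1}^n\binom nm M(m,d)\qquad\text{and}\qquad M(m,d)=\frac{(md)!}{(d!)^m}.
\]
We show that $N(n,d)$ is exactly optimal for all $n\ge2$ and $d\ge1$, even if the target may be a Streett automaton. For $d=\lfloor k/2\rfloor\geq 1$ we have $N(n,d)\le \eu\sqrt{(nk)!}/(d!)^n$. Part of this gain is available from a closer count of the construction in~\cite{HSD18}, which gives $2^{\lO(n)}(nd)!$ states; the division by $(d!)^n$ is due to shuffles.

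In the application to formulas, we treat an innermost level of least fixpoints separately, at a cost of only $2^{\lO(n)}$. The resulting \emph{shuffle games} have size $2^{\lO(n)}M(n,\lfloor k/2\rfloor)\le 2^{\lO(n)}n^{n\lfloor k/2\rfloor}$ and at most $nk+3$ priorities, and satisfiable formulas have models within the same bound. We do not need formulas to be guarded.

Optimality for automata does not by itself say anything about models, since a formula of size $n$ must also describe the situations in which all this memory is needed. We construct aconjunctive formulas of size $m+\lO(d)+(\log m)^{\lO(1)}$ and alternation depth $2d$ that are satisfiable, but only in structures with at least $M(m,d)$ states. Hence for $2\le k=o(n)$, the worst-case model size of the fragment is
\[
 n^{(1+o(1))\,n\lfloor k/2\rfloor},
\]
so that the leading constant in our exponent is the true one. For the full $\mu$-calculus, it follows that the worst-case model size is $2^{\Theta(nk\log n)}$ throughout the range $2\le k\le n$. We are not aware of an earlier lower bound of this order.

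Section~\ref{sec:det} presents the determinization, Section~\ref{sec:games} the games, and Section~\ref{sec:lower} the lower bounds. The longer proofs are given in full in the appendix.

\medskip\noindent\textbf{\sffamily Related Work}\quad
Age orders go back to the constructions of Safra~\cite{Safra88} and Piterman~\cite{Piterman07}. Esparza et al.~\cite{EKRS17} and Hausmann et al.~\cite{HSD18} reduce them to permutations for limit-deterministic B\"uchi automata, and our update rule and priority assignment follow theirs. Esparza et al.\ also note a lower bound of $n!$ for such automata with $3n+2$ states. The survey~\cite{HP22} lists $\eu\cdot(nk)!$ as the size of games for weakly aconjunctive formulas, and we know of no later improvement. Recent work on limit-deterministic automata with general acceptance conditions concerns complementation~\cite{AHLLM26}. Schewe and Varghese~\cite{SV14} determinize unrestricted parity automata optimally up to a factor $1.5$, using nested history trees that already exploit the nesting of priorities. For priorities $1,2,3$, the unrestricted cost is $\Theta((n!)^2)$, whereas $N(n,1)<\eu\cdot n!$.

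Multinomial coefficients like $M(m,d)$ occur in the analysis of generalized parity games by Chatterjee, Henzinger and Piterman~\cite{CHP07}. For a fixed Muller condition, the memory needed in games~\cite{DJW97} and the size of a minimal parity automaton~\cite{CCFL24} are determined by the Zielonka tree~\cite{Zielonka98}. For our formulas we need, in addition, a hard game with a very short description. We model it on Horn's Streett games with factorial memory~\cite{Horn05}, which correspond to the case $d=1$. The general layout of our satisfiability games is standard~\cite{NW96,FL13,HP22}.

\section{Determinizing Limit-Deterministic Automata by Shuffles}\label{sec:det}

\subsection{Limit-Deterministic Automata and Their Cores}

We write $[d]=\{1,\dots,d\}$, and take logarithms to base~$2$. The \emph{limit} of a bounded infinite sequence of natural numbers is the largest number that occurs in it infinitely often. A \emph{parity automaton} (PA) $\A=(V,\Sigma,\delta,u_0,\alpha)$ has a finite set $V$ of states, a finite alphabet $\Sigma$, transitions $\delta\subseteq V\times\Sigma\times V$, an initial state $u_0$, and priorities $\alpha:\delta\to\mathbb N$. An infinite run from $u_0$ is \emph{accepting} if the limit of its priorities is even, and $L(\A)$ is the set of words that have an accepting run. We write $\delta(U,a)$ for the set of $a$-successors of states in $U$. A set of transitions is \emph{deterministic} if it has at most one element for each source and letter. If $\delta$ is deterministic, then $\A$ is a \emph{DPA}. As in~\cite{HSD18}, a DPA need not be complete.

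\begin{definition}[Limit-determinism~\cite{HSD18}]
A PA is \emph{limit-deterministic} if the following holds for every accepting run, say with limit $p$: from some point on, each transition $(v,a,u)$ of the run is the only transition with source $v$, letter $a$ and priority at most $p$.
\end{definition}

A \emph{core} of a PA is a deterministic set $\gamma\subseteq\delta$ such that every accepting run eventually uses only transitions from $\gamma$. The existence of a core is all that we use.

\begin{lemma}\label{lem:core}
Every limit-deterministic PA has a core.
\end{lemma}
\begin{proof}
Let $\gamma$ consist of the transitions that occur infinitely often in some accepting run. We have to show that $\gamma$ is deterministic. Let $t,t'\in\gamma$ have the same source and letter, and let them be witnessed by runs with limits $p$ and $p'$, where w.l.o.g.\ $p'\le p$. Then $\alpha(t')\le p$, so limit-determinism, applied to the run witnessing $t$, gives $t'=t$.\qed
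\end{proof}

\subsection{Determinizing Automata with Positive Priorities}

\begin{definition}[Shuffles]
Fix $d\ge0$. An \emph{entry} is a pair $(v,i)$ of a state $v$ and a \emph{level} $i\in[d]$. A \emph{shuffle} over a finite set $U$ is an enumeration of $U\times[d]$ without repetitions in which $(v,i+1)$ precedes $(v,i)$ for all $v\in U$ and $1\le i<d$.
\end{definition}

Erasing the levels identifies shuffles with words in which every element of $U$ occurs exactly $d$ times, so there are $M(|U|,d)$ shuffles over $U$. Every concatenation of $d$ permutations of $U$ is such a word. Hence
\begin{equation}\label{eq:M}
 (n!)^d\le M(n,d)\le n^{nd}.
\end{equation}
For $d\ge1$ we have $M(m,d)/M(m-1,d)=\binom{md}{d}\ge m$. This gives $\binom nj M(n-j,d)\le M(n,d)/j!$, and so $N(n,d)<\eu\cdot M(n,d)$.

An entry $(v,i)$ stands for a run that is currently in $v$ and is hoped to have limit $2i$.

\begin{definition}[Shuffle automaton]\label{def:det}
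Let $\A=(V,\Sigma,\delta,u_0,\alpha)$ be a PA with $n$ states, priorities in $[2d+1]$ and a core $\gamma$. For $a\in\Sigma$, define a partial map $f_a$ on entries by
\[
 f_a(v,i)=(u,i)\quad\text{if }(v,a,u)\in\gamma\text{ and }\alpha(v,a,u)\le 2i.
\]
If moreover $\alpha(v,a,u)=2i$, we say that $(v,i)$ \emph{flashes} under $a$.

The states of the DPA $\B$ are the pairs $(U,l)$ where $\emptyset\ne U\subseteq V$ and $l$ is a shuffle over $U$. The initial state is the only one with $U=\{u_0\}$. If $U'=\delta(U,a)$ is empty, then $(U,l)$ has no $a$-successor. Otherwise the successor is $(U',l')$, where $l'$ arises from $l$ as follows.
\begin{enumerate}
\item Apply $f_a$ to every entry. \emph{Delete} each position at which the result is undefined or equals the result at an earlier position.
\item Append the missing elements of $U'\times[d]$ in order of decreasing level, breaking ties by a fixed order on $V$.
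\end{enumerate}
Number the positions of $l$ from $1$. Let $j_-$ be the first deleted position and $j_+$ the first position whose entry flashes, each being $\infty$ if there is none. With $L=nd$, the priority of the transition is
\[
 \begin{cases}
 1&\text{if }j_-=j_+=\infty,\\
 2(L-j_+)+2&\text{if }j_+<j_-,\\
 2(L-j_-)+3&\text{otherwise.}
 \end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:det}
The DPA $\B$ is well defined and satisfies $L(\B)=L(\A)$. It has $N(n,d)$ states and priorities in $[2nd+1]$.
\end{theorem}

\begin{corollary}
Every limit-deterministic PA with $n$ states and priorities in $[k]$, where $k\ge2$, is equivalent to a DPA with fewer than $\eu\cdot M(n,\lfloor k/2\rfloor)\le \eu\cdot n^{n\lfloor k/2\rfloor}$ states and at most $nk+1$ priorities.
\end{corollary}

\begin{example}
Let $V=\{u,v\}$ and $d=2$. The four entries have $65$ partial permutations, of which $6$ are shuffles over $V$. Suppose that the $a$-transitions are $(u,a,v)$ and $(v,a,v)$, both in the core and with priorities $3$ and $2$, and $(v,a,u)$ with priority $5$. Reading $a$ changes the shuffle
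\[
 [(u,2),(v,2),(v,1),(u,1)]\qquad\text{into}\qquad[(v,2),(v,1),(u,2),(u,1)].
\]
Position $2$ is deleted as a duplicate, position $3$ flashes, and position $4$ is deleted because $f_a(u,1)$ is undefined. So the priority is $7$. The new entries $(v,2)$ and $(v,1)$ descend from different states, but they still appear in the required order.
\end{example}

\subsection{Determinizing Automata with Priority Zero}

Priority $0$ could be removed by adding $2$ to all priorities, but the additional level would cost a factor of at least $n!$. Having limit $0$ is a co-B\"uchi condition, so we can use the breakpoint construction of Miyano and Hayashi~\cite{MH84} instead, and represent all such runs by a single entry.

\begin{definition}[Shuffle automaton with breakpoints]\label{def:zero}
Let $\A$ be as in Definition~\ref{def:det}, but with priorities in $\{0,\dots,2d+1\}$. The states of $\B^*$ are the triples $(U,B,l)$ where $\emptyset\ne U\subseteq V$, $B\subseteq U$, and $l$ is a shuffle over $U$ with one further entry $*$ inserted at any position. Initially $U=B=\{u_0\}$ and $*$ is last. On reading $a$, let $B_a$ be the set of states reached from $B$ by an $a$-transition of priority $0$.
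\begin{itemize}
\item If $B_a\ne\emptyset$, then $B'=B_a$, $f_a(*)=*$, and $*$ flashes.
\item If $B_a=\emptyset$ (a \emph{breakpoint}), then $B'=\delta(U,a)$ and $f_a(*)$ is undefined.
\end{itemize}
The other components and the priority are computed as before, with $L=nd+1$. If $*$ has been deleted, it is appended last in Step~2.
\end{definition}

\begin{theorem}\label{thm:zero}
We have $L(\B^*)=L(\A)$. The DPA $\B^*$ has at most $3^n(nd+1)M(n,d)$ states and priorities in $[2nd+3]$.
\end{theorem}

\section{Shuffle Games for the Weakly Aconjunctive $\mu$-Calculus}\label{sec:games}

\subsection{The $\mu$-Calculus}

Formulas are built from atoms $p$, actions $a$ and variables $X$ by
\begin{align*}
 \psi::={}&\bot\mid\top\mid p\mid\neg p\mid X\mid\psi\wedge\psi\mid\psi\vee\psi\mid\mu X.\psi\mid\nu X.\psi\\
 &\mid\langle a\rangle\psi\mid[a]\psi\mid\nabla_a(\psi_1,\dots,\psi_r)\qquad(r\ge1)
\end{align*}
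and are interpreted over Kripke structures as usual. The last three kinds of formulas are \emph{modal}. The \emph{cover} $\nabla_a(\psi_1,\dots,\psi_r)$ means
\[
 \langle a\rangle\psi_1\wedge\dots\wedge\langle a\rangle\psi_r\wedge[a](\psi_1\vee\dots\vee\psi_r),
\]
and these $r+1$ conjuncts are its immediate subformulas. The \emph{size} of a formula is the number of nodes in its syntax tree, with covers written out. We fix a closed formula $\phi$ and assume, after renaming, that each variable $X$ is bound by just one subformula $\eta X.\psi$, where $\eta\in\{\mu,\nu\}$. We call this subformula the \emph{binder} and $\psi$ the \emph{body} of $X$.

Write $Y\prec X$ if $X$ is free in the binder of $Y$. The binder of $Y$ is then a proper subformula of that of $X$, so the reflexive-transitive closure $\preceq$ of $\prec$ is a partial order. For a subformula $\psi$, put
\[
 \Act(\psi)=\{X\mid Y\preceq X\text{ for some }Y\text{ that is free in }\psi\},
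\]
and call $\psi$ \emph{active} if $\Act(\psi)$ contains a $\mu$-variable. The formula $\phi$ is \emph{weakly aconjunctive} if in each subformula $\psi_1\wedge\psi_2$, at most one conjunct is active. There is no restriction on covers, so this includes the fragment considered in~\cite{HSD18}. If in addition no covers occur, then $\phi$ is \emph{aconjunctive}.

The \emph{alternation level} $\al(Y)$ is the least natural number that is at least $\al(X)$ for all $X$ with $Y\prec X$, and that is odd if $Y$ is a $\mu$-variable and even otherwise. The \emph{alternation depth} $\ad(\phi)$ is the largest level of a variable, or $0$ if there is none. As in~\cite{HSD18}, outermost greatest fixpoints have level~$0$. Another common definition takes the length of a longest $\preceq$-chain of variables of alternating types. That number is at least $\ad(\phi)$, and equals it for the formulas in Section~\ref{sec:models}, so our results hold under either convention.

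Let $\phi$ have size at most $n$, let $\ad(\phi)\le k\le n$, and put $d=\lfloor k/2\rfloor$. We assign to each variable $X$ the priority
\[
 \Omega(X)=2d+1-\al(X)\in\{0,\dots,2d+1\},
\]
which is even exactly for $\mu$-variables. All other subformulas have priority $0$.

The \emph{formula graph} has an edge from each subformula to each of its immediate subformulas, and from each variable to its body. Edges of the first kind decrease size, so every infinite path visits some variables infinitely often. We call one of these \emph{outermost} if its binder has maximal size among them. The following fact is standard; we include a proof in the appendix.

\begin{lemma}\label{lem:paths}
Let $X$ be an outermost variable of an infinite path in the formula graph. Then $X\in\Act(\psi)$ for all $\psi$ that the path visits infinitely often. Hence $X$ is unique, the priorities on the path have limit $\Omega(X)$, and if this limit is even, then the path eventually visits only active formulas.
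\end{lemma}

The \emph{evaluation game} on a Kripke structure has positions $(\psi,x)$, where $\psi$ is a subformula and $x$ a state, and its moves follow the formula graph. $\mathsf{Eloise}$ chooses at disjunctions and diamonds, and $\mathsf{Abelard}$ at conjunctions, covers and boxes. At $\langle a\rangle\psi$ and $[a]\psi$, the player moves to an $a$-successor of $x$, and loses if there is none. All other moves keep $x$. At a literal or constant, $\mathsf{Eloise}$ wins if and only if it is true at $x$. She wins an infinite play if and only if its outermost variable is a $\nu$-variable, that is, if and only if its limit is odd. We use the well-known facts that $x\models\phi$ if and only if $\mathsf{Eloise}$ wins $(\phi,x)$, and that parity games, including this one, are determined with memoryless strategies~\cite{EJ91,Wilke01}.

\subsection{Tracking Automata over Modal Steps}

From now on let $\phi$ be weakly aconjunctive. We use a variant of the tracking automaton of~\cite{HSD18} that reads one letter per modal step.

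A \emph{choice} $s$ selects one disjunct of every disjunction in $\phi$; there are at most $2^n$ choices. An \emph{$s$-path} is a finite path in the formula graph, possibly without edges, that follows $s$ at disjunctions and in which only the last formula may be modal. Let $\cl_s(U)$ be the set of formulas reachable from $U$ by $s$-paths. An \emph{$a$-demand} is either a subformula $\langle a\rangle\psi$, or a pair $(\chi,i)$ of a subformula $\chi=\nabla_a(\psi_1,\dots,\psi_r)$ and an index $i\in[r]$. A set of formulas \emph{raises} the demand if it contains $\langle a\rangle\psi$ or $\chi$, respectively. For an $a$-demand $\xi$ and a modal subformula $\chi$, put
\[
 \nxt(\chi,\xi)=\begin{cases}
 \psi&\text{if }\chi=[a]\psi\text{, or }\chi=\xi=\langle a\rangle\psi,\\
 \psi_i&\text{if }\chi=\nabla_a(\psi_1,\dots,\psi_r)\text{ and }\xi=(\chi,i),\\
 \psi_1\vee\dots\vee\psi_r&\text{if }\chi=\nabla_a(\psi_1,\dots,\psi_r)\text{ and }\xi\ne(\chi,i)\text{ for all }i.
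 \end{cases}
\]
In all other cases, $\nxt(\chi,\xi)$ is undefined.

An \emph{$(s,\xi)$-step} from $v$ to $u$ is an $s$-path from $v$ to a modal formula $\chi$ with $\nxt(\chi,\xi)=u$. It is \emph{active} if all formulas on the path are active. Given $v$, $s$ and $\xi$, there is at most one active $(s,\xi)$-step from $v$: two such steps could only part at a conjunction, which would then have two active conjuncts.

A \emph{trace} on a word $(s_0,\xi_0)(s_1,\xi_1)\dots$ consists of formulas $v_0=\phi,v_1,\dots$ and an $(s_t,\xi_t)$-step from $v_t$ to $v_{t+1}$ for every $t$. Concatenating the steps, and inserting the appropriate conjunct after each cover, gives an infinite path in the formula graph. The trace is \emph{bad} if this path has an even limit.

\begin{definition}[Tracking automaton]
The states of $\A_\phi$ are $\phi$, which is initial, and all $\psi$ such that some $\langle a\rangle\psi$ or $[a]\psi$ is a subformula. The letters are the pairs $(s,\xi)$ of a choice and a demand. There is a transition $(v,(s,\xi),u)$ if there is an $(s,\xi)$-step from $v$ to $u$. If one of these steps is active, then the priority of the transition is the largest priority on that step. Otherwise it is $2d+1$.
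\end{definition}

\begin{lemma}\label{lem:track}
The PA $\A_\phi$ is limit-deterministic, has at most $n$ states and priorities in $\{0,\dots,2d+1\}$, and accepts exactly the words that have a bad trace.
\end{lemma}
\begin{proof}
The bounds are immediate. Transitions of priority at most $2d$ come from active steps, so they form a deterministic set. Accepting runs have limit at most $2d$, which gives limit-determinism. Given an accepting run, pick a step for each transition, taking the active one where it exists. From some point on, the priority of each transition is the largest priority on its step, so we obtain a bad trace. Conversely, almost all steps of a bad trace are active by Lemma~\ref{lem:paths}. The corresponding run therefore has the same limit as the trace.\qed
\end{proof}

\subsection{Shuffle Games}

Let $\B^*_\phi$ be the DPA obtained from $\A_\phi$ by Lemma~\ref{lem:core} and Theorem~\ref{thm:zero}, and write $U(w)$ for the first component of a state $w$ of $\B^*_\phi$. A choice $s$ is \emph{consistent} for $U$ if
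\begin{itemize}
\item $\cl_s(U)$ contains neither $\bot$ nor a pair $p,\neg p$, and
\item on every $s$-path of positive length from a member of $\cl_s(U)$ to itself, the largest priority is odd.
\end{itemize}
The second condition is vacuous for guarded formulas.

\begin{definition}[Shuffle game]
The game $\G(\phi)$ starts at the initial state of $\B^*_\phi$. At a state $w$, $\mathsf{Eloise}$ picks a choice $s$ that is consistent for $U(w)$ and moves to the node $(w,s)$, with priority $0$. There, $\mathsf{Abelard}$ picks a demand $\xi$ raised by $\cl_s(U(w))$ and moves to the $(s,\xi)$-successor of $w$. The priority of his move is that of the transition of $\B^*_\phi$, minus one. A player who cannot move loses, and $\mathsf{Eloise}$ wins an infinite play if and only if its limit is even.
\end{definition}

The successor exists because the formula that raises $\xi$ yields an $(s,\xi)$-step from a member of $U(w)$. By Lemma~\ref{lem:track}, $\mathsf{Eloise}$ wins an infinite play if and only if the word of pairs $(s,\xi)$ that it produces has no bad trace.

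\begin{theorem}\label{thm:game}
$\mathsf{Eloise}$ wins $\G(\phi)$ if and only if $\phi$ is satisfiable. In that case, $\phi$ has a model whose states are states of $\B^*_\phi$.
\end{theorem}

Together with Theorem~\ref{thm:zero} and~\eqref{eq:M}, this yields the announced bounds.

\begin{corollary}\label{cor:upper}
Let $\phi$ be weakly aconjunctive, of size at most $n$ and alternation depth at most $k\le n$, and let $d=\lfloor k/2\rfloor$. Satisfiability of $\phi$ is decided by a parity game with at most $nk+3$ priorities and at most
\[
 2\cdot6^n(nd+1)\frac{(nd)!}{(d!)^n}\le 2^{\lO(n)}n^{n\lfloor k/2\rfloor}
\]
nodes. If $\phi$ is satisfiable, then it has a model with at most $3^n(nd+1)M(n,d)$ states.
\end{corollary}

\section{Hard Automata and Hard Formulas}\label{sec:lower}

\subsection{The Request Game}

Both lower bounds come from one game. Fix a finite set $U\ne\emptyset$ and $d\ge1$, and put $P_U=U\times[d]$. In each round,
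\begin{enumerate}
\item $\mathsf{Abelard}$ \emph{offers} a pair $(x,y)\in P_U^2$, possibly with $x=y$;
\item $\mathsf{Eloise}$ \emph{requests} some $r\in\{x,y\}$;
\item $\mathsf{Abelard}$ \emph{grants} some $g\in\{x,y\}$.
\end{enumerate}
The \emph{outcome} $(r,g)$ of the round gives each $q\in U$ the \emph{colour}
\[
 \col_q(r,g)=\max\big(\{1\}\cup\{2i\mid r=(q,i)\}\cup\{2i+1\mid g=(q,i)\}\big).
\]
An infinite sequence of outcomes is \emph{fair} if for each $q\in U$, the colours of $q$ have an odd limit. $\mathsf{Eloise}$ aims to produce a fair sequence.

\begin{definition}[Controllers]
A \emph{controller} consists of a finite set $Q\ne\emptyset$ of states, a request $\req(w,x,y)\in\{x,y\}$ for each $w\in Q$ and each offer $(x,y)$, and a state $\upd(w,x,y,g)\in Q$ for each $g\in\{x,y\}$. We regard $(w,x,y,g)$ as an edge from $w$ to $\upd(w,x,y,g)$ with outcome $(\req(w,x,y),g)$. The controller is \emph{winning} if the outcomes along every infinite path, from any state, form a fair sequence.
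\end{definition}

\begin{lemma}\label{lem:controller}
The least number of states of a winning controller is $M(|U|,d)$.
\end{lemma}

\subsection{A Lower Bound for Determinization}

\begin{definition}
The PA $\A_{n,d}$ has the set of states $[n]$, initial state $1$, and two kinds of letters. Each nonempty $U\subseteq[n]$ is a letter, with transitions of priority $2d+1$ from every state to every state in $U$. Each $(r,g)\in P_{[n]}^2$ is a letter, with a loop of priority $\col_q(r,g)$ at every state $q$.
\end{definition}

The transitions of priority at most $2d$ form a deterministic set, so $\A_{n,d}$ is limit-deterministic. Recall that a \emph{Streett} condition is given by pairs $(R,G)$ of sets of transitions, and requires for each pair that $G$ is visited infinitely often if $R$ is. Parity conditions are a special case.

\begin{theorem}\label{thm:autlower}
Let $n\ge2$ and $d\ge1$. Every deterministic parity or Streett automaton for $L(\A_{n,d})$ has at least $N(n,d)$ states. The same bound holds for some limit-deterministic PA with $n+1$ states and priorities in $[2d]$.
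\end{theorem}

\begin{corollary}
For $n\ge2$ and $d\ge1$, determinizing limit-deterministic PA with $n$ states and priorities in $[2d+1]$ into DPA takes exactly $N(n,d)$ states in the worst case.
\end{corollary}

\subsection{A Lower Bound for Model Size}\label{sec:models}

We now describe the request game for $U=\{0,\dots,m-1\}$ by a formula with a single action, whose modalities we write as $\Diamond$ and $\Box$. Stating the $m$ parity conditions separately would take size $\Theta(md)$, which is too much. We therefore display the $m$ colours of a round one after the other along a path. A single fixpoint formula that inspects every $m$-th state can then check all $m$ conditions, in size $m+\lO(d)$.

Let $1\le d\le m$ and $\ell=\lceil\log m\rceil$, and assume $4\ell+2<m$. We encode $(q,i)\in P_U$ in $2\ell$ bits by writing $q$ and $i-1$ in binary; strings that encode nothing are read as $(0,1)$. A \emph{configuration} consists of a \emph{clock} $(h,c)\in\{0,1\}\times U$ and bits $b_1,\dots,b_{4\ell+2}$. The first $4\ell$ bits encode an offer $(x,y)$, the bit $b_{4\ell+1}$ selects a request $r\in\{x,y\}$, and $b_{4\ell+2}$ selects a grant $g\in\{x,y\}$. The \emph{colour} of the configuration is $1$ if $h=0$, and $\col_c(r,g)$ if $h=1$. Given an input bit $\beta$, the \emph{next} configuration is obtained as follows.
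\begin{enumerate}
\item If $h=0$ and $1\le c\le4\ell+2$, set $b_c$ to $\beta$.
\item Increase $c$ modulo $m$, and flip $h$ if $c$ becomes $0$.
\end{enumerate}

We use atoms $p_1,\dots,p_{5\ell+3}$ for the bits of a configuration, an atom $\beta$, and $\lceil\log(2d+2)\rceil$ \emph{colour atoms}. Let $F_j$ be a propositional formula for the next value of $p_j$, and let $\mathsf{Col}$ state that the colour atoms spell the colour of the configuration in binary. These functions are composed of a bounded number of comparisons, increments and case distinctions on strings of $\lO(\ell)$ bits. They and their negations thus have formulas of size $\ell^{\lO(1)}$ in negation normal form. Put
\begin{align*}
 \step={}&\mathsf{Col}\wedge\textstyle\bigwedge_j\big((F_j\wedge\Box p_j)\vee(\neg F_j\wedge\Box\neg p_j)\big)\\
 &\wedge\Diamond\top\wedge\big((h,c)=(0,4\ell)\ \vee\ (\Diamond\beta\wedge\Diamond\neg\beta)\big).
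\end{align*}
A model of $\step$ may choose the input bit that becomes the request, but has to provide both values of all other input bits.

Let $D$ be the complete decision tree over the colour atoms. Its inner nodes have the form $(z\wedge D_1)\vee(\neg z\wedge D_0)$ for a colour atom $z$. Its leaf for the value $i$ is the variable $X_i$ if $1\le i\le2d$, and $\top$ otherwise. Then $D$ has size $\lO(d)$. Finally, put
\begin{align*}
 \theta&=\mu X_{2d}.\,\nu X_{2d-1}.\cdots\mu X_2.\,\nu X_1.\ \Box^mD,\\
 \phi_{m,d}&=\big((h,c)=(0,0)\big)\wedge\nu Z.\,(\step\wedge\theta\wedge\Box Z).
\end{align*}
The only conjunctions with an active conjunct are in $D$, where the other conjunct is a literal. Hence $\phi_{m,d}$ is aconjunctive. It is guarded and has alternation depth $2d$, with $\Omega(X_i)=i$. Its size is at most $m+C(d+(\log m)^C)$ for an absolute constant $C\ge1$.

\begin{theorem}\label{thm:formula}
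The formula $\phi_{m,d}$ is satisfiable, and each of its models has at least $M(m,d)$ states.
\end{theorem}

Let $\ms(n,k)$ be the least number such that every satisfiable weakly aconjunctive formula of size at most $n$ and alternation depth at most $k$ has a model with at most $\ms(n,k)$ states.

\begin{theorem}\label{thm:ms}
Let $n\to\infty$ and $2\le k\le n$. Then $\log\ms(n,k)=\Theta(nk\log n)$, uniformly in $k$. If $k=o(n)$, then
\[
 \log\ms(n,k)=(1+o(1))\,\lfloor k/2\rfloor\,n\log n.
\]
Both statements also hold for guarded aconjunctive formulas.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:upper} and~\eqref{eq:M} give $\log\ms(n,k)\le\lfloor k/2\rfloor n\log n+\lO(n)$. By Theorem~\ref{thm:formula} and~\eqref{eq:M}, we have $\log\ms(n,k)\ge d\log(m!)$ whenever $2d\le k$ and $\phi_{m,d}$ has size at most $n$. For the first statement, take $m=\lfloor n/2\rfloor$ and $d=\min(\lfloor k/2\rfloor,\lfloor n/(4C)\rfloor)$. For the second, take $d=\lfloor k/2\rfloor$ and $m=n-\lceil C(d+(\log n)^C)\rceil=(1-o(1))n$. In both cases, all requirements on $m$ and $d$ are met for large $n$.\qed
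\end{proof}

In the full $\mu$-calculus, every satisfiable formula of size $n$ and alternation depth at most $k$, where $k\geq 1$, has a model with $2^{\lO(nk\log n)}$ states. This is the bound given by the satisfiability games based on Safra/Piterman determinization~\cite{EJ99,FL13,HP22}. Theorem~\ref{thm:ms} shows that it is tight.

\begin{corollary}
For $2\le k\le n$, the worst-case size of a smallest model of a satisfiable $\mu$-calculus formula of size at most $n$ and alternation depth at most $k$ is $2^{\Theta(nk\log n)}$. Without a bound on the alternation depth, it is $2^{\Theta(n^2\log n)}$.
\end{corollary}

\section{Conclusion}

Replacing permutations by shuffles gives a determinization of limit-deterministic parity automata that is optimal to the state for priorities $1,\dots,2d+1$. It reduces satisfiability games and models for the weakly aconjunctive $\mu$-calculus from size $\lO((nk)!)$ to $2^{\lO(n)}n^{n\lfloor k/2\rfloor}$, and for models this exponent is asymptotically exact when $2\le k=o(n)$. Our lower bounds concern automata and models, and do not exclude faster decision procedures that build neither. For the full $\mu$-calculus we have determined the exponent of the model size up to a constant factor, and leave the exact constant open.

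\begin{thebibliography}{99}

\bibitem{AHLLM26}
O.~Alexaj, V.~Havlena, O.~Leng\'al, Y.~Li, and N.~Mazzocchi.
Complementing Emerson-Lei elevator automata. arXiv:2606.26768, 2026.

\bibitem{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow, and K.~Lehtinen.
From Muller to parity and Rabin automata: Optimal transformations preserving (history) determinism. \emph{TheoretiCS}, 3, 2024.

\bibitem{CHP07}
K.~Chatterjee, T.~Henzinger, and N.~Piterman.
Generalized parity games. In \emph{FoSSaCS 2007}, LNCS. Springer, 2007.

\bibitem{DJW97}
S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz.
How much memory is needed to win infinite games? In \emph{LICS 1997}. IEEE, 1997.

\bibitem{EJ91}
E.~A. Emerson and C.~Jutla.
Tree automata, mu-calculus and determinacy. In \emph{FOCS 1991}. IEEE, 1991.

\bibitem{EJ99}
E.~A. Emerson and C.~Jutla.
The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.}, 29:132--158, 1999.

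\bibitem{EKRS17}
J.~Esparza, J.~K\v{r}et\'{\i}nsk\'y, J.-F. Raskin, and S.~Sickert.
From LTL and limit-deterministic B\"uchi automata to deterministic parity automata. In \emph{TACAS 2017}, vol.~10205 of LNCS, pp.~426--442. Springer, 2017.

\bibitem{FL13}
O.~Friedmann and M.~Lange.
Deciding the unguarded modal $\mu$-calculus. \emph{J. Appl. Non-Classical Log.}, 23:353--371, 2013.

\bibitem{HP22}
D.~Hausmann and N.~Piterman.
A survey on satisfiability checking for the $\mu$-calculus through tree automata. arXiv:2207.00517, 2022.

\bibitem{HSD18}
D.~Hausmann, L.~Schr\"oder, and H.-P. Deifel.
Permutation games for the weakly aconjunctive $\mu$-calculus. In \emph{TACAS 2018}, vol.~10806 of LNCS, pp.~361--378. Springer, 2018. arXiv:1710.08996.

\bibitem{Horn05}
F.~Horn.
Streett games on finite graphs. In \emph{Games in Design and Verification, GDV 2005}, 2005.

\bibitem{Kozen83}
D.~Kozen.
Results on the propositional $\mu$-calculus. \emph{Theor. Comput. Sci.}, 27:333--354, 1983.

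\bibitem{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words. \emph{Theor. Comput. Sci.}, 32:321--330, 1984.

\bibitem{NW96}
D.~Niwi\'nski and I.~Walukiewicz.
Games for the $\mu$-calculus. \emph{Theor. Comput. Sci.}, 163:99--116, 1996.

\bibitem{Piterman07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log. Meth. Comput. Sci.}, 3(3), 2007.

\bibitem{Safra88}
S.~Safra.
On the complexity of $\omega$-automata. In \emph{FOCS 1988}, pp.~319--327. IEEE, 1988.

\bibitem{Safra92}
S.~Safra.
Exponential determinization for $\omega$-automata with strong-fairness acceptance condition. In \emph{STOC 1992}. ACM, 1992.

\bibitem{SV14}
S.~Schewe and T.~Varghese.
Determinising parity automata. In \emph{MFCS 2014}, vol.~8634 of LNCS, pp.~486--498. Springer, 2014.

\bibitem{Walukiewicz00}
I.~Walukiewicz.
Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. \emph{Inf. Comput.}, 157:142--182, 2000.

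\bibitem{Wilke01}
T.~Wilke.
Alternating tree automata, parity games, and modal $\mu$-calculus. \emph{Bull. Belg. Math. Soc.}, 8:359--391, 2001.

\bibitem{Zielonka98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.}, 200:135--183, 1998.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Theorem~\ref{thm:det}}

We first check that $l'$ is a shuffle over $U'$. Since $\gamma\subseteq\delta$, it lists every element of $U'\times[d]$ exactly once and nothing else. Let $1\leq i<d$. Suppose that $(u,i)$ survives Step~1, as the image of the entry $(v,i)$ at position $j$ of $l$. Then $(v,i+1)$ stands before position $j$, and $f_a(v,i+1)=(u,i+1)$. The first occurrence of this image is not deleted, so $(u,i+1)$ precedes $(u,i)$ in $l'$. If instead $(u,i)$ is appended in Step~2, then $(u,i+1)$ has either survived Step~1 or been appended earlier. So $\B$ is well defined. The number of states and the range of priorities are clear from the definition.

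Fix a word $a_0a_1\dots$. The first component of a state of $\B$ is the set of states that $\A$ can reach on the prefix read so far. So if $\B$ has no infinite run on the word, neither has $\A$. Otherwise let $(U_t,l_t)_{t\ge0}$ be the run of $\B$, and write $f_t$, $j_-(t)$ and $j_+(t)$ for the data of its $t$-th transition. A \emph{thread} is a sequence $(x_t)_{t\ge T}$ of entries such that $x_t$ occurs in $l_t$ and $x_{t+1}=f_t(x_t)$ for all $t\geq T$. It is \emph{successful} if $x_t$ flashes in the $t$-th transition for infinitely many $t$.

\medskip\noindent\emph{Claim. The run of $\B$ is accepting if and only if there is a successful thread.}

\medskip
Take a successful thread, and let $j_t$ be the position of $x_t$ in $l_t$. The first position of $l_t$ with image $x_{t+1}$ is at most $j_t$ and is not deleted. Hence $j_{t+1}$ is at most the number of undeleted positions among $1,\dots,j_t$. Thus $j_{t+1}\le j_t$, with strict inequality if $j_-(t)\le j_t$. From some point on, $j_t$ therefore has a constant value $j$, and $j_-(t)>j$. From then on, all odd priorities are at most $2(L-j)+1$. Whenever $x_t$ flashes, we have $j_+(t)\le j<j_-(t)$, so the priority is even and at least $2(L-j)+2$. The run is thus accepting.

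Conversely, let the run have the even limit $p=2(L-j)+2$. Choose a time $T$ at which $p$ occurs and after which no larger priority occurs. Then $l_T$ has a position $j$. For $t\ge T$ we have $j_-(t)>j$, since $j_-(t)\le j$ would produce a priority larger than $p$, whether or not $j_+(t)<j_-(t)$. So the entries at position $j$ form a thread from time $T$ on. It flashes whenever $p$ occurs. This proves the claim.

\medskip
Now let $v_0v_1\dots$ be an accepting run of $\A$ with limit $2i$. From some time $T$ on, it uses only core transitions of priority at most $2i$, so $((v_t,i))_{t\ge T}$ is a successful thread. Conversely, a successful thread $((v_t,i))_{t\ge T}$ describes a sequence of transitions of $\A$ on $a_Ta_{T+1}\dots$ with limit $2i$. As $v_T\in U_T$, this is the tail of an accepting run.\qed

\subsection*{Proof of Theorem~\ref{thm:zero}}

The number of states is
\[
 \sum_{m=1}^n\binom nm2^m(md+1)M(m,d)\le3^n(nd+1)M(n,d),
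\]
and the priorities are at most $2L+1=2nd+3$. Well-definedness and the claim in the previous proof carry over unchanged. As before, there is a successful thread of entries other than $*$ if and only if $\A$ has a run with a positive even limit. There is a successful thread consisting of $*$ if and only if there are only finitely many breakpoints. It remains to see that this happens if and only if $\A$ has a run with limit $0$.

Let $v_0v_1\dots$ be a run that uses only priority $0$ from time $T$ on. If there is a breakpoint at a time $t\ge T$, then $v_{t+1}\in U_{t+1}=B_{t+1}$. By induction, $v_{t'}\in B_{t'}$ and there is no breakpoint at $t'$, for all $t'>t$. Conversely, suppose that there is no breakpoint from time $T$ on. Then for $t\ge T$, the set $B_{t+1}$ is nonempty, and each of its elements is reached from $B_t$ by an $a_t$-transition of priority $0$. K\"onig's lemma gives an infinite sequence of consecutive such transitions. It starts in $B_T\subseteq U_T$, so it is the tail of a run.\qed

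\subsection*{Proof of Lemma~\ref{lem:paths}}

Consider an edge from $\psi$ to $\psi'$. If $\psi=\eta Y.\psi'$, then $\Act(\psi')\subseteq\Act(\psi)\cup\{Y\}$, because the variables $Z$ with $Y\prec Z$ are the free variables of $\psi$. In all other cases, $\Act(\psi')\subseteq\Act(\psi)$. Indeed, if $\psi$ is a variable $Y$, then every free variable $Z$ of its body satisfies $Y\preceq Z$, and the remaining edges create no free variables. So $X$ can enter $\Act$ only along the edge that leaves the binder of $X$.

Pass to a tail of the path that starts with a variable and contains only formulas that are visited infinitely often. Each later formula on the tail is a subformula of the body of the last variable before it, and is therefore smaller than the binder of $X$. So the tail avoids this binder. Every $\psi$ on the tail is followed by an occurrence of $X$, and $X\in\Act(X)$. Hence $X\in\Act(\psi)$.

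In particular, every variable $Y$ on the tail satisfies $Y\preceq X$, which implies $\al(Y)\ge\al(X)$ and $\Omega(Y)\le\Omega(X)$. The remaining statements follow.\qed

\subsection*{Proof of Theorem~\ref{thm:game}}

Suppose that $x_0\models\phi$ in some Kripke structure, and let $\sigma$ be a memoryless strategy with which $\mathsf{Eloise}$ wins the evaluation game from $(\phi,x_0)$. Call a position \emph{good} if it occurs in a play from $(\phi,x_0)$ that follows $\sigma$. In $\G(\phi)$, $\mathsf{Eloise}$ keeps, along with the current node $w$, a state $x$ such that $(v,x)$ is good for all $v\in U(w)$. Initially, $x=x_0$.

She plays the choice $s$ that $\sigma$ makes at $x$, completed arbitrarily where $\sigma$ is undefined. Then $(\psi,x)$ is good for all $\psi\in\cl_s(U(w))$. So all literals and constants in this set are true at $x$. Repeating an $s$-path of positive length from such a $\psi$ to itself gives an infinite play that follows $\sigma$, so the largest priority on the path is odd. Thus $s$ is consistent.

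Let $\mathsf{Abelard}$ pick the $a$-demand $\xi$. If $\xi=\langle a\rangle\psi$, let $x'$ be the successor that $\sigma$ selects at $(\xi,x)$. If $\xi=(\nabla_a(\psi_1,\dots,\psi_r),i)$, let $x'$ be the successor that it selects at the good position $(\langle a\rangle\psi_i,x)$. By the definition of $\nxt$, every $(s,\xi)$-step from some $v\in U(w)$ to some $u$ then gives a partial play from $(v,x)$ to $(u,x')$ that follows $\sigma$. So the invariant is preserved with $x'$. Moreover, every trace on the word produced by an infinite play of $\G(\phi)$ gives a play of the evaluation game that follows $\sigma$, and hence is not bad. So $\mathsf{Eloise}$ wins $\G(\phi)$.

Conversely, let $w\mapsto s_w$ be a memoryless winning strategy for $\mathsf{Eloise}$ in $\G(\phi)$. We define a Kripke structure on the states $w$ of $\B^*_\phi$ that are reachable under this strategy. Put $\Gamma_w=\cl_{s_w}(U(w))$. An atom $p$ holds at $w$ if and only if $p\in\Gamma_w$. The $a$-successors of $w$ are its $(s_w,\xi)$-successors $w_\xi$ in $\B^*_\phi$, for the $a$-demands $\xi$ raised by $\Gamma_w$.

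$\mathsf{Eloise}$ plays the evaluation game in phases. Each phase starts at a position $(v,w)$ with $v\in U(w)$, the first one at $\phi$ and the initial state. She follows $s_w$ until a modal formula $\chi$ is reached, so that the play stays within $\Gamma_w$. If it ends at a literal or constant, she wins by the first consistency condition. If it goes on forever without reaching a modal formula, then its limit is the largest priority on some closed $s_w$-path, and she wins by the second. At a modal formula $\chi$ there are two cases.
\begin{itemize}
\item Suppose that $\chi$ is a diamond, or that $\chi$ is a cover and $\mathsf{Abelard}$ selects its $i$-th diamond. She puts $\xi=\chi$ or $\xi=(\chi,i)$, respectively, and moves to $w_\xi$.
\item Suppose that $\chi$ is a box, or that $\chi$ is a cover and $\mathsf{Abelard}$ selects its box. Let $a$ be the action. Unless he is stuck, he moves to an $a$-successor, and she fixes an $a$-demand $\xi$ raised by $\Gamma_w$ such that this successor is $w_\xi$. If $\xi=(\chi,i)$ for some $i$, she then moves through the disjunction $\psi_1\vee\dots\vee\psi_r$ to $\psi_i$.
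\end{itemize}
In both cases the play arrives at $(\nxt(\chi,\xi),w_\xi)$, and $\nxt(\chi,\xi)\in U(w_\xi)$. Here the next phase starts.

A play with infinitely many phases determines a play of $\G(\phi)$ that follows the winning strategy, together with a trace on its word. This trace is not bad, and it passes through the same sequence of variables as the play of the evaluation game. So $\mathsf{Eloise}$ wins the latter, and $\phi$ holds at the initial state.\qed

\subsection*{Proof of Lemma~\ref{lem:controller}}

For the upper bound we use a form of the index appearance record~\cite{Safra92}. The states are the shuffles over $U$. Of the two entries offered, the controller requests the one that stands later. When $(q,i)$ is granted, it moves $(q,i),(q,i-1),\dots,(q,1)$ to the end, in this order. The result is again a shuffle.

Suppose that on some infinite path, the colours of $q$ have limit $2i$. Then $z=(q,i)$ is requested infinitely often, and from some point on, no $(q,j)$ with $j\ge i$ is granted. From then on, $z$ is never moved to the end, so its position does not increase. Whenever $z$ is requested, the granted entry differs from $z$ and hence stands before $z$, so the position of $z$ decreases. This cannot happen infinitely often. Thus the controller is winning.

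For the lower bound, fix a winning controller. Call $I\subseteq P_U$ an \emph{ideal} if $(q,i)\in I$ implies $(q,j)\in I$ for all $1\le j\le i$. Call $(q,i)\in I$ a \emph{top} of $I$ if $(q,i+1)\notin I$; removing a top leaves an ideal. Let $\lambda(I)$ be the number of enumerations of $I$ in which, for each $q$, the entries of $q$ appear in order of decreasing level. Such an enumeration starts with a top, so
\[
 \lambda(\emptyset)=1,\qquad\lambda(I)=\sum_{z\text{ top of }I}\lambda(I\setminus\{z\})\quad(I\ne\emptyset),\qquad\lambda(P_U)=M(|U|,d).
\]
A nonempty set $S\subseteq Q$ is \emph{$I$-closed} if no edge $(w,x,y,g)$ with $w\in S$ and $x,y\in I$ leaves $S$. We show by induction on $|I|$ that $|S|\ge\lambda(I)$ for every ideal $I$ and every $I$-closed $S$. The lemma is the case $I=P_U$, $S=Q$.

The case $I=\emptyset$ is trivial. Otherwise, for each top $z=(q,i)$ of $I$, consider the graph on $S$ formed by the edges $(w,x,y,g)$ with $x,y\in I$ and $g\ne z$. Choose a strongly connected component $S_z$ of this graph that none of its edges leaves. Then $S_z$ is $(I\setminus\{z\})$-closed, so $|S_z|\ge\lambda(I\setminus\{z\})$.

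No edge of this graph that starts in $S_z$ has request $z$. Indeed, such an edge would lie on a cycle of the graph. On this cycle, requested entries of $q$ have level at most $i$, and granted entries of $q$ have level at most $i-1$. The largest colour of $q$ on the cycle would thus be $2i$, and repeating the cycle would give a sequence that is not fair.

Now let $z\ne z'$ be tops of $I$, and suppose that $w\in S_z\cap S_{z'}$. If $\req(w,z,z')=z$, then the edge $(w,z,z',z')$ contradicts the previous paragraph for $z$. If $\req(w,z,z')=z'$, then the edge $(w,z,z',z)$ contradicts it for $z'$. So the sets $S_z$ are pairwise disjoint, and $|S|\ge\sum_z\lambda(I\setminus\{z\})=\lambda(I)$.\qed

\subsection*{Proof of Theorem~\ref{thm:autlower}}

For each $q\in[n]$, pick some $q'\ne q$ and put $\tau_q=((q,1),(q',1))^\omega$. On this word, $q$ is the only element of $[n]$ whose colours have an even limit. So for every nonempty $U\subseteq[n]$, the automaton $\A_{n,d}$ has the following properties.
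\begin{enumerate}
\item[(a)] For $\pi\in(P_U^2)^*$, it accepts $U\pi\tau_q$ if and only if $q\in U$.
\item[(b)] For $\pi\in(P_U^2)^\omega$, it accepts $U\pi$ if and only if $\pi$ is not fair.
\end{enumerate}
Let $\mathcal D$ be an equivalent deterministic Streett automaton. By~(a), it can read every word $U\pi$ with $\pi\in(P_U^2)^*$. Let $Q_U$ be the set of states that it reaches on these words. Again by~(a), $\mathcal D$ accepts $\tau_q$ from a state in $Q_U$ if and only if $q\in U$. So the sets $Q_U$ are pairwise disjoint, and it suffices to prove $|Q_U|\ge M(|U|,d)$.

Play the request game for $U$ while running $\mathcal D$ on the outcomes. This is a finite game with nodes $w$, $(w,x,y)$ and $(w,x,y,r)$, where $w\in Q_U$. Let $\mathsf{Eloise}$ win a play if the run of $\mathcal D$ is rejecting. Fairness does not depend on finite prefixes, so by~(b), she wins exactly the plays with a fair sequence of outcomes. By the upper bound in Lemma~\ref{lem:controller}, she wins from every $w\in Q_U$. Her objective is a Rabin condition, that is, the complement of a Streett condition. A player with a Rabin objective has a single memoryless strategy that wins from all of her winning nodes~\cite{Zielonka98}. This strategy and the transitions of $\mathcal D$ form a winning controller on $Q_U$. The lower bound in Lemma~\ref{lem:controller} now gives $|Q_U|\ge M(|U|,d)$.

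For the second statement, add a new initial state $0$ with a loop of priority $1$ for every letter. Replace each transition $(v,a,u)$ of priority $2d+1$ by a transition $(0,a,u)$ of priority $1$. Every accepting run ends up in $[n]$, where all transitions are now deterministic, so the new automaton is limit-deterministic. On the words in~(a) and~(b), a run can enter $q$ on the first letter if $q\in U$, and later exactly when $q$ gets colour $2d+1$. It can remain in $q$ until that colour next occurs. Hence (a) and (b) still hold, and the argument above used nothing else.\qed

\subsection*{Proof of Theorem~\ref{thm:formula}}

Call a Kripke structure with a root $u_0$ \emph{regular} if $u_0$ has clock $(0,0)$ and all states reachable from $u_0$ satisfy $\step$. In a regular structure, every reachable state has a successor, and all its successors carry the next configuration. An infinite path $u_0u_1\dots$ splits into \emph{rounds} of $2m$ states, each starting with clock $(0,0)$. In each round, the values of $\beta$ at the clocks $(0,1),\dots,(0,4\ell+2)$ are stored in $b_1,\dots,b_{4\ell+2}$. Since $4\ell+2<m$, they are all in place at clock $(1,0)$, and they do not change while $h=1$. So the $t$-th round has an offer and an outcome $(r_t,g_t)$. For $q\in U$, the states $u_q,u_{q+m},u_{q+2m},\dots$ have the colours
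\begin{equation}\label{eq:colours}
 1,\ \col_q(r_1,g_1),\ 1,\ \col_q(r_2,g_2),\ \dots
\end{equation}

\noindent\emph{Claim. We have $u_0\models\phi_{m,d}$ if and only if the structure is regular and the outcomes along every infinite path from $u_0$ form a fair sequence.}

\medskip
The formula states that the structure is regular and that $\theta$ holds at all reachable states. Assume regularity, and consider the evaluation game from $(\theta,v_0)$ for a reachable state $v_0$. In $D$, $\mathsf{Eloise}$ has to follow the values of the colour atoms, as otherwise $\mathsf{Abelard}$ moves to a false literal. If she does, he loses by moving to a literal. His only remaining decisions are at boxes. In effect he picks a path $v_0v_1\dots$, and at each of $v_m,v_{2m},\dots$, the play passes through $X_i$ if the colour of that state is $i\le2d$, and ends in $\top$ if it is $2d+1$. Since $\Omega(X_i)=i$, the formula $\theta$ fails at $v_0$ if and only if, on some infinite path from $v_0$, the colours of $v_m,v_{2m},\dots$ are all at most $2d$ and have an even limit.

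If there are such a state $v_0$ and such a path, then prefixing a path from $u_0$ to $v_0$ gives a path on which one of the sequences~\eqref{eq:colours} has an even limit. Conversely, a sequence~\eqref{eq:colours} with an even limit eventually avoids $2d+1$, so $\theta$ fails at $u_{q+jm}$ for large $j$. Finally, the outcomes are fair if and only if all sequences~\eqref{eq:colours} have odd limits. This proves the claim.

\medskip
To see that $\phi_{m,d}$ is satisfiable, take a winning controller from Lemma~\ref{lem:controller}, start it in any state, and build a tree from a root with clock $(0,0)$. The configuration of a child is the next configuration of its parent, and the colour atoms are set according to $\mathsf{Col}$. A node whose clock is not $(0,4\ell)$ gets two children, one for each value of $\beta$. At a node with clock $(0,4\ell)$, the path from the root determines the current offer, as well as the state that the controller has reached through the earlier rounds. This node gets one child, whose value of $\beta$ selects the controller's request. The tree is regular, and the outcomes along each of its branches are those of a path in the controller. By the claim, it is a model.

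For the lower bound, let $u_0\models\phi_{m,d}$ in a finite structure, and let $Q$ be the set of reachable states with clock $(0,0)$. We define a controller on $Q$. Let $w\in Q$, and let $(x,y)$ be an offer. By $\step$, there is a path of $4\ell$ edges from $w$ such that the values of $\beta$ after $w$ spell the codes of $x$ and $y$. Fix such a path and extend it by one arbitrary edge. The value of $\beta$ at the new state selects an element of $\{x,y\}$, which we take as $\req(w,x,y)$. This state has clock $(0,4\ell+1)$, so for each $g\in\{x,y\}$ it has a successor whose value of $\beta$ selects $g$. Continue through such a successor, and then arbitrarily until the path has $2m$ edges. Its last state lies in $Q$, and we take it as $\upd(w,x,y,g)$.

Every infinite path of this controller expands to an infinite path of the structure with the same outcomes. Prefixing a path from $u_0$ adds only finitely many complete rounds, so these outcomes are fair by the claim. The controller is thus winning, and $|Q|\ge M(m,d)$ by Lemma~\ref{lem:controller}.\qed

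\end{document}
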